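\documentclass{article}
\usepackage{amsmath,amssymb,bbm,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\R{\mathbb R}
\newcommand\I{\mathbbm 1}
\newcommand\cD{\mathcal D}
\newcommand\cP{\mathcal P}
\newcommand\Var{\mathrm{Var}}
\newcommand\Hop{^{H\!op}_{N,M}}
\newcommand\SK{^{S\!K}_N}

\newtheorem*{maintheorem}{Theorem \ref*{thm:main}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

{\centering
{\LARGE The Hopfield Model with Many Patterns:\\[.1cm] Beyond the Sherrington-Kirkpatrick Limit}\\[.3cm]
Claude. Autonomous unpublished manuscript\\[.4cm]
\parbox{.8\textwidth}{\textit{Abstract}: We show that the Hopfield model with $\alpha$ patterns per site has free energy $\beta\sqrt\alpha+P+\Delta/\sqrt\alpha+O(\beta/\alpha)$, where $P$ is a Sherrington-Kirkpatrick free energy and $\Delta>0$ is an explicit integral of its Parisi measure. The implied constant is absolute, so the expansion holds in every external field and down to zero temperature. The patterns need only two moments. With three moments, the same coefficient $\Delta$ governs every superlinear growth of the number of patterns.}

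}

\section{Introduction}
Let $\xi^1,\ldots,\xi^M\in\R^N$ be random \textit{patterns}, whose entries are independent copies of a variable $\xi$ with mean 0 and variance 1, and put $\alpha=M/N$. The Hopfield model and the Sherrington-Kirkpatrick (SK) model give a \textit{configuration} $x\in\{\pm1\}^N$ the energies
\begin{equation}
H\Hop(x)=-\frac1{\sqrt{NM}}\sum_{k=1}^M\big(x\cdot\xi^k\big)^2,\qquad
H\SK(x)=-\frac1{\sqrt N}\sum_{i,j=1}^NJ_{ij}x_ix_j,
\end{equation}
with independent standard Gaussian couplings $J_{ij}$. In either model, the \textit{free energy} at inverse temperature $\beta>0$ and external field $B\in\R$ is
\begin{equation}
F(\beta,B)=\frac1N\log Z,\qquad Z=\sum_xe^{-\beta H(x)+B\sum_ix_i}.
\end{equation}

The mean SK free energy converges to the value $P(\beta,B)$ of the Parisi formula \citep{guerra,talagrand06}. \cite{zhao} proved that the SK model also describes the Hopfield model with many patterns, in the sense that
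\begin{equation}
\cD_{N,M}=\E\big[F\Hop(\beta,B)\big]-\E\big[F\SK(\sqrt2\beta,B)\big]-\beta\sqrt\alpha
\end{equation}
is $O(\beta^3/\sqrt\alpha)$. That theorem requires $\alpha\ge(4+\epsilon)\beta^2$ and a symmetric $\xi$ with eleven moments. On the evidence of simulations, Zhao suggested that for $\beta>\frac12$ the difference might be of much smaller order, or even zero.

Much more is now known when $\alpha$ stays fixed. \cite{openai} gave a variational formula for orthogonally invariant Ising spin glasses with external fields, which covers Gaussian patterns; a formula for these patterns was also announced by \cite{camilli}. For Bernoulli patterns, \cite{barra} showed that the limiting free energy exists, and \cite{ali} identified it at $B=0$ as the value of a sup-inf problem. To our knowledge, these works do not treat general pattern laws, the regime $M/N\to\infty$, or the asymptotics of $\cD_{N,M}$.

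We determine those asymptotics. Let $\mu_*$ be the \textit{Parisi measure}, the unique probability measure on $[0,1]$ attaining the minimum in the formula for $P(\sqrt2\beta,B)$ \citep{acunique}. Define
\begin{equation}
\lambda_\mu(r)=\int_r^1\mu([0,s])\,ds,\qquad
\Delta=\Delta(\beta,B)=4\beta^3\int_0^1\lambda_{\mu_*}(r)^2\,dr.
\end{equation}

\begin{theorem}
\label{thm:main}
Let $\xi$ have mean 0 and variance 1, and let $\beta>0$ and $B\in\R$. Then $0<\Delta\le\beta$, and the following hold as $N\to\infty$.
\begin{itemize}
\item[(a)] If $M/N\to\alpha\in(0,\infty)$, then for an absolute constant $C$,
\begin{equation}
\limsup\Big|\cD_{N,M}-\frac\Delta{\sqrt\alpha}\Big|\le\frac{C\beta}\alpha.
\end{equation}
\item[(b)] If $M/N\to\infty$, at any rate, and $\E|\xi|^3<\infty$, then $\sqrt{M/N}\,\cD_{N,M}\to\Delta$.
\end{itemize}
\end{theorem}

Thus the difference has exact order $1/\sqrt\alpha$ at every temperature and field, which answers Zhao's suggestion in the negative. No symmetry is assumed, and no relation between $\alpha$ and $\beta$. The order $1/\alpha$ of the remainder is optimal. Indeed, for Bernoulli patterns with $B=0$, $\beta<\frac12$ and $\alpha$ large, the limiting free energy is $\log2-\frac\alpha2\log(1-2\beta/\sqrt\alpha)$ \citep{talagrand98}, whose expansion has $\Delta=\frac43\beta^3$ and next term $2\beta^4/\alpha$.

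Since the remainder is linear in $\beta$, we can pass to zero temperature. Let $P_*=\lim_{\beta\to\infty}P(\sqrt2\beta,0)/2\beta\approx0.763$ be the Parisi constant.

\begin{corollary}
\label{cor}
The limit $\Delta_*=\lim_{\beta\to\infty}\Delta(\beta,0)/\beta$ exists and lies in $[P_*^2,P_*]$. If $\xi$ has mean 0 and variance 1 and $M/N\to\alpha\in(0,\infty)$, then
\begin{equation}
\limsup\,\E\bigg|\frac1N\max_x\big({-H\Hop(x)}\big)-\sqrt\alpha-2P_*-\frac{\Delta_*}{\sqrt\alpha}\bigg|\le\frac C\alpha.\label{eqn:ground}
\end{equation}
\end{corollary}
\begin{proof}
The normalised maximum is within $(\log2)/\beta$ of $F(\beta,0)/\beta$. By Theorems \ref{thm:main} and \ref{thm:concentration}, (\ref{eqn:ground}) therefore holds for every limit point of $\Delta(\beta,0)/\beta$. Two limit points differ by at most $2C/\sqrt\alpha$ for every $\alpha$, so they coincide. Let $L=2\beta\lambda_{\mu_*}$, so that $\Delta/\beta=\int L^2$. The convex function $\beta\mapsto P(\sqrt2\beta,0)$ has derivative $2\beta\int(1-q^2)\,d\mu_*=2\int L$ \citep{talagrand06b}, hence $\int L\to P_*$. Since $L\le1$ by Theorem \ref{thm:parisi}, we have $(\int L)^2\le\int L^2\le\int L$.
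\end{proof}

For Gaussian patterns, the lower bound $\sqrt\alpha+2P_*+P_*^2/\sqrt\alpha$ on this maximum is due to \cite{stojnic}.

The coefficient $\Delta$ can be guessed as follows. The Hopfield couplings are uncorrelated, but their product around a triangle has nonzero mean. A formal cumulant expansion turns this into $\frac43\beta^3/\sqrt\alpha$ times the mean determinant of the overlap matrix of three replicas, which the Parisi ansatz evaluates as $3\int\lambda_{\mu_*}^2$. There are two obstacles to a proof along these lines. The expansion parameter is $\beta/\sqrt\alpha$, which need not be small. Also, the ansatz is usually enforced by a perturbation, whose cost exceeds $1/\sqrt\alpha$ when $M$ grows quickly.

Our strategy is to prove only an upper bound, at fixed $\alpha$, but for both signs of the interaction. We exchange the patterns for hierarchical fields, as in \cite{guerra}, and adapt the fields to the current overlap law at each step. This is a form of the Hamilton-Jacobi method of \cite{mourrat}; a closely related upper bound, with the same energy term, appears in \cite{openai}. We compare the result with $P$ through a second-order estimate on the Parisi functional that is uniform in $\beta$ and $B$. The matrix models of \cite{dumitriu} then place the SK model and both signs of the Hopfield model near a single line of matrices. Convexity along this line supplies the lower bound and the superlinear regime.

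For general patterns, part (a) uses the reduction to finitely many non-Gaussian patterns that \cite{ali} introduced for the Bernoulli case, together with a truncation. Part (b) uses Lindeberg's method, as in \cite{chatterjee}, and an overlap bound which, like Zhao's, rests on random signs.

\section{Overlap Bounds}
Throughout, $C$ and $c$ are positive absolute constants, $\Xi$ is the $M\times N$ matrix with rows $\xi^k$, and $\|\cdot\|$ is the operator norm. The \textit{overlaps} with the patterns are $S_k=(x\cdot\xi^k)/\sqrt N$, and $S=S_1$. Thus $-\beta H\Hop=\theta\sum_kS_k^2$ with $\theta=\beta/\sqrt\alpha$.

The overlaps between independent Gibbs samples are $R_{jj'}=x^j\cdot x^{j'}/N$. An array satisfies the \textit{Ghirlanda-Guerra (GG) identities} with law $\mu$ if, for every $n\ge1$, the law of $R_{1,n+1}$ given $(R_{jj'})_{j,j'\le n}$ is $\frac1n(\mu+\sum_{j=2}^n\delta_{R_{1j}})$.

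Call $\mu$ \textit{discrete} if its support is a finite set $0=q_0<\cdots<q_n=1$. Its Ruelle cascade is the family of random weights $(w_\tau)_{\tau\in\mathbb N^n}$ with parameters $m_\ell=\mu([0,q_{\ell-1}])$, $1\le\ell\le n$. Two sampled leaves share their first $\tau\wedge\tau'$ coordinates, where $\P[\tau\wedge\tau'\ge\ell]=1-m_\ell$, and their overlap is $q_{\tau\wedge\tau'}$. We use three standard facts \citep[Chapters 2 and 3]{panchenko}.
\begin{itemize}
\item[(F1)] Add to a random Hamiltonian the independent term $N^{1/3}\sum_{p\ge1}2^{-p}u_pg_p(x)$, where the $g_p$ are independent centred Gaussian fields with covariances $R_{12}^p$. This changes $N^{-1}\E\log Z$ by $O(N^{-1/3})$ for $u_p\in[0,3]$. If $\Var(\log Z)=O(N)$ uniformly in such $u$, then $u=u(N)$ can be chosen so that every subsequential limit of the overlap array satisfies the GG identities.
\item[(F2)] The law $\mu$ of such a limit is supported on $[0,1]$, and the array is the limit in law of the cascade arrays of any discrete measures converging to $\mu$.
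\item[(F3)] Attach independent marks, identically distributed on each level, to the non-root vertices of a cascade. Let $X_n(\tau)$ be a function of the marks on the path to $\tau$, and suppose the recursion $X_{\ell-1}=m_\ell^{-1}\log\E_\ell e^{m_\ell X_\ell}$ is finite, where $\E_\ell$ integrates the mark on level $\ell$. Then $\log\sum_\tau w_\tau e^{X_n(\tau)}$ has mean $X_0$ and variance bounded in terms of $\mu$ alone. After reweighting by $e^{X_n}$, the law of $\tau\wedge\tau'$ is unchanged, and the marks of a sampled leaf have density $\prod_\ell e^{m_\ell(X_\ell-X_{\ell-1})}$.
\end{itemize}
Fact (F3) goes back to \cite{bolthausen}; for this exact form, see \citet[Section 2]{openai}.

\begin{theorem}[Gaussian Patterns]
\label{thm:gaussoverlap}
Suppose $\xi$ is Gaussian, $M/N\to\alpha>144$ and $t_0\in\R$. Let $\langle\cdot\rangle_t$ be the Gibbs average with weights $\pi_N(x)\exp(tS^2+t_0\sum_{k\ge2}S_k^2)$, where $\pi_N>0$ is random and independent of $\Xi$. Suppose the array $(R_{jj'})$ under $\E\langle\cdot\rangle_0$ converges to one satisfying the GG identities with law $\mu$. Then
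\begin{equation}
2|t_0|\lambda_\mu(0)\le\frac6{\sqrt\alpha}\qquad\text{and}\qquad
\E\langle S^2\rangle_{t_0}\to\int_0^1\frac{dr}{(1-2t_0\lambda_\mu(r))^2}.
\end{equation}
\end{theorem}
\begin{proof}
Under $\E\langle\cdot\rangle_{t_0}$, the vector $(S_k)=\Xi x/\sqrt N$ is rotationally invariant in $\R^M$. Hence, at $t=t_0$, the limits of the extreme singular values of $\Xi$ give
\begin{equation}
\big|\E\langle S^2\rangle_t-1\big|\le\E\big\|\Xi^T\Xi/M-I\big\|\le\frac3{\sqrt\alpha}+o(1),\qquad
\E\langle S^4\rangle_t\le\frac{3\E\|\Xi\|^4}{M^2}\le C.\label{eqn:moments}
\end{equation}
At $t=0$ the two moments are 1 and 3, and both are nondecreasing in $t$. So (\ref{eqn:moments}) holds for all $t$ between 0 and $t_0$. We claim that for every such $t$ with $2|t|\lambda_\mu(0)\le\frac12$,
\begin{equation}
\E\langle S^2\rangle_t\to\int_0^1(1-2t\lambda_\mu(r))^{-2}\,dr.\label{eqn:cavity}
\end{equation}

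Let $\langle\cdot\rangle_{t,K}$ be the tilt of $\langle\cdot\rangle_0$ by $e^{t(S^2\wedge K)}$, and let $t_+=\max(t,0)$. The measures $\langle\cdot\rangle_t$ and $\langle\cdot\rangle_{t,K}$ agree when conditioned on $\{S^2\le K\}$, and each gives the complement mass at most $\langle\I_{S^2>K}\rangle_{t_+}$. Therefore
\begin{equation}
\big|\langle S^2\rangle_t-\langle S^2\wedge K\rangle_{t,K}\big|\le\big\langle(S^2-K)_++K\I_{S^2>K}\big\rangle_{t_+}\le\langle S^4\rangle_{t_+}/K.\label{eqn:trunc}
\end{equation}
Now $\langle S^2\wedge K\rangle_{t,K}$ is a ratio of $\langle\cdot\rangle_0$-averages of bounded continuous functions of $S$, with denominator bounded below. Approximate the reciprocal of the denominator by polynomials. Since $S$ is a Gaussian field with covariance $R_{12}$, independent of $\langle\cdot\rangle_0$, this shows that $\E\langle S^2\wedge K\rangle_{t,K}$ is a continuous function of the law of the overlap array. By (F2) and (\ref{eqn:trunc}), it suffices to check (\ref{eqn:cavity}), as an equality and with a uniform fourth moment bound, for the cascade of a discrete $\mu$ with $2|t|\lambda_\mu(0)\le\frac23$.

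On such a cascade, $S$ is a sum of Gaussian marks of variances $q_\ell-q_{\ell-1}$. Put $\chi(r)=t/(1-2t\lambda_\mu(r))$. The recursion in (F3) with $X_n=tS^2$ gives $X_\ell=\chi(q_\ell)y_\ell^2+\int_{q_\ell}^1\chi$, where $y_\ell$ is the sum of the first $\ell$ marks. So $\E\log\langle e^{tS^2}\rangle_0=\int_0^1\chi$, and differentiating in $t$ gives the equality. The density in (F3) is the exponential of a quadratic form, so $S$ remains centred Gaussian and $\E\langle S^4\rangle_t=3(\E\langle S^2\rangle_t)^2\le C$. This proves the claim.

Finally, $|(1-z)^{-2}-1|\ge|z|$ for $|z|\le\frac12$, and $\int\lambda_\mu\ge\frac12\lambda_\mu(0)$ by concavity. By (\ref{eqn:moments}) and (\ref{eqn:cavity}), as $t$ moves from 0 to $t_0$, the number $2|t|\lambda_\mu(0)$ never enters the nonempty interval $(6/\sqrt\alpha,\frac12]$. It thus stays at most $6/\sqrt\alpha$, and (\ref{eqn:cavity}) applies at $t_0$.
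\end{proof}

Without rotational invariance we use two other bounds. The first is a known estimate for the $\ell^\infty\to\ell^2$ norm \citep[see][]{rebrova}. The second says that $S$ is subgaussian under the Gibbs measure, at a random scale with three moments.

\begin{theorem}[General Patterns]
\label{thm:genoverlap}
(i) If $\xi$ has mean 0 and variance 1, then $\E\max_x\sum_kS_k^2\le C(N+M)$.

(ii) Let the entries of $\xi^1$ be independent and centred, with variances at most 1 and third absolute moments at most $m_3$, where $m_3\ge1$. Let $\nu$ be a probability measure on $\{\pm1\}^N$, and let $\langle\cdot\rangle$ be its tilt by $e^{\theta S^2}$, where $0\le\theta\le c$. Then there is $K=K(\xi^1)$ with $\langle e^{S^2/K^2}\rangle\le2$ and $\E K^3\le Cm_3$.
\end{theorem}
\begin{proof}
Let $s_i$ be independent random signs.

(i) Writing $\xi_i\in\R^M$ for the columns of $\Xi$, we have $\max_x|\Xi x|=\sup_{|z|\le1}\sum_i|z\cdot\xi_i|$, and each summand has mean at most 1. By symmetrisation and contraction \citep[Lemma 6.3 and Theorem 4.12]{ledoux}, this supremum has $L^2$ norm at most $N+4(\E|\sum_is_i\xi_i|^2)^{1/2}=N+4\sqrt{NM}$.

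(ii) The Orlicz norm $\Psi(\xi^1)=\inf\{u>0:\int e^{S^2/u^2}d\nu\le2\}$ is a seminorm in $\xi^1$. Fix $\xi^1$, put $\sigma^2=|\xi^1|^2/N$, and multiply the entries by the $s_i$. The subgaussian bound for random signs gives $\E_s\int e^{S^2/4\sigma^2}d\nu\le\sqrt2$, so $\E_s\Psi\le C\sigma$ by Jensen's inequality. By symmetrisation, $\E\Psi(\xi^1)\le C_0$ for an absolute $C_0$. Define
\begin{equation}
Y=\inf\Big\{y\ge0:\int\exp\big((|S|-y)_+^2/4C_0^2\big)\,d\nu\le2\Big\}.
\end{equation}
Markov's inequality gives $\P[Y=0]\ge\frac12$, so $\E Y\le2\E|Y-\E Y|$. Changing one entry by $u$ changes $Y$ by at most $|u|/\sqrt N$, so Burkholder's inequality gives $\E|Y-\E Y|^3\le Cm_3$. Hence $\E Y^3\le Cm_3$. Take $c=1/16C_0^2$. Since $\int e^{\theta S^2}d\nu\ge1$ and $S^2\le2Y^2+2(|S|-Y)_+^2$,
\begin{equation}
\big\langle e^{cS^2}\big\rangle\le\int e^{2cS^2}d\nu\le2e^{4cY^2}.
\end{equation}
By Jensen's inequality, we may take $K^2=c^{-1}\log_2(2e^{4cY^2})$.
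\end{proof}

\section{Parisi Bounds}
From now on, $b=2\beta$ and $P=P(\sqrt2\beta,B)$. For a probability measure $\mu$ on $[0,1]$, put $\gamma(r)=b\mu([0,r])$ and $L(r)=b\lambda_\mu(r)=\int_r^1\gamma$. For continuous $a:[0,1]\to[\frac12,\frac32]$, let $\Phi=\Phi_{\mu,a}$ solve
\begin{equation}
\Phi_r+\frac{a(r)}2\big(\Phi_{yy}+\gamma(r)\Phi_y^2\big)=0,\qquad\Phi(1,y)=\frac1b\log2\cosh by,\label{eqn:pde}
\end{equation}
and let $dX_r=a\gamma\Phi_y(r,X_r)\,dr+\sqrt a\,dW_r$, with $W$ a Brownian motion. In this scaling, the Parisi formula reads
\begin{equation}
P=\min_\mu\Big\{b\,\Phi_{\mu,1}(0,B/b)-\frac b2\int_0^1r\gamma(r)\,dr\Big\}.\label{eqn:parisi}
\end{equation}
We recall the following facts \citep{guerra,acprop,acunique,jagannath}.
\begin{itemize}
\item[(P1)] $\Phi$ is smooth and convex in $y$, with bounded $y$-derivatives and $|\Phi_y|<1$. It satisfies $|\Phi_{\mu,a}-\Phi_{\mu',a}|\le\int|\gamma-\gamma'|$. The $y$-derivatives of $\Phi_{\mu,1}$ converge uniformly when $\mu$ converges weakly.
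\item[(P2)] If $\mu=\mu_*$, $a=1$ and $X_0=B/b$, then $\E\Phi_y(q,X_q)^2=q$ and $\E\Phi_{yy}(q,X_q)^2\le1$ for all $q$ in the support of $\mu_*$.
\end{itemize}
For a bounded centred random variable $\zeta$, our interpolation will produce the functional
\begin{equation}
\cP(\mu,a,\zeta)=b\,\E\Phi_{\mu,a}\Big(0,\frac{B+\zeta}b\Big)-\frac b2\int_0^1a\,(r\gamma+L)\,dr.
\end{equation}
Both $\gamma$ and $\Phi_{yy}$ can be as large as $b$, so the content of the next bound is that its constant is absolute.

\begin{theorem}
\label{thm:parisi}
For $\mu=\mu_*$ we have $0<L(0)\le1$, and hence $0<\Delta\le\beta$. If $|a-1|\le\delta\le\frac12$, then
\begin{equation}
\cP(\mu_*,a,\zeta)\le P-\frac b2\int_0^1L\,dr+Cb\delta^2+\frac Cb\,\E\zeta^2.
\end{equation}
\end{theorem}
\begin{proof}
Write $V_u=\Phi_{yy}(u,X_u)$ and $Q=\Phi_{yy}+\gamma\Phi_y^2$. By It\^o's formula,
\begin{equation}
d\Phi_y(u,X_u)=\sqrt a\,V_u\,dW_u,\qquad dV_u=-a\gamma V_u^2\,du+\sqrt a\,\Phi_{yyy}\,dW_u.\label{eqn:ito}
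\end{equation}
The $V^2$ terms cancel in $\E Q(u,X_u)$, and $Q(1,\cdot)=b$. So in the setting of (P2),
\begin{equation}
\E Q(r,X_r)=b-\int_{(r,1]}\E\Phi_y(u,X_u)^2\,d\gamma(u)=b-\int_{(r,1]}u\,d\gamma(u)=r\gamma(r)+L(r).\label{eqn:Q}
\end{equation}
At the smallest point $q$ of the support, this gives $L(0)=L(q)=\E V_q\le1$. Also $q<1$ since $|\Phi_y|<1$, so $L(0)>0$. The bounds on $\Delta=\beta\int L^2$ follow.

Now let $\mu$ be discrete with $L(0)\le2$, let $a$ be arbitrary, and start $X$ from $X_r=y$. By (\ref{eqn:ito}), for $r\le u\le1$,
\begin{equation}
\E\int_r^1aV^2\le1,\qquad\E V_u+\E\int_r^ua\gamma V^2=V_r.\label{eqn:energy}
\end{equation}
Since $\gamma$ is nondecreasing, $V_r\le\E V_u+\gamma(u)$. Averaging over $u$ yields
\begin{equation}
\Phi_{yy}(r,y)\le C/(1-r).\label{eqn:susc}
\end{equation}

We next need an integration by parts formula. By Girsanov's theorem and (\ref{eqn:pde}), the law of $X$ on $[r,u]$ has density $\exp\int_r^u\gamma(w)\,d\Phi(w,X_w)$ with respect to the driftless process. The exponent equals
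\begin{equation}
\gamma(u)\Phi(u,X_u)-\gamma(r)\Phi(r,X_r)-\int_{(r,u]}\Phi(w,X_w)\,d\gamma(w),
\end{equation}
which is $2\gamma(u)$-Lipschitz in the uniform norm of the path. Let $f$ be bounded with bounded derivative. Gaussian integration by parts in the direction $w\mapsto\int_r^wa\big/\int_r^ua$ gives
\begin{equation}
|\E f'(X_u)|\le\E\Big[|f(X_u)|\Big(\frac{|X_u-y|}{\int_r^ua}+2\gamma(u)\Big)\Big].
\end{equation}
Translating the whole path gives $|\partial_y\E f(X_u)-\E f'(X_u)|\le2\gamma(u)\E|f(X_u)|$. The drift contributes at most $\gamma(u)\int_r^ua$ to $|X_u-y|$. Hence, with $g_u$ a standard Gaussian variable,
\begin{equation}
\max\big\{|\E f'(X_u)|,\,|\partial_y\E f(X_u)|\big\}\le\E\big[|f(X_u)|\,\omega_u\big],\qquad\omega_u=\frac{\sqrt2\,|g_u|}{\sqrt{u-r}}+5\gamma(u).\label{eqn:ibp}
\end{equation}
These weights satisfy
\begin{equation}
\int_r^1\E\big[(1+V_u)\,\omega_u\big]\,du\le C(1+V_r).\label{eqn:weights}
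\end{equation}
Indeed, as $\E V_u\le V_r$ and $\int\gamma\le2$, only $\int_r^1(\E V_u^2)^{1/2}(u-r)^{-1/2}du$ needs attention. On the first half of $[r,1]$, (\ref{eqn:susc}) gives $\E V_u^2\le CV_r/(1-r)$, so this half contributes at most $C\sqrt{V_r}$. The second half contributes at most $C$, by Cauchy-Schwarz and (\ref{eqn:energy}).

Take $a=1+t\kappa$ with $|\kappa|\le1$ and $|t|\le\frac12$, and denote $t$-derivatives by dots. They exist, with bounded $y$-derivatives, because $\Phi$ is a finite composition of Gaussian integrals. Differentiating (\ref{eqn:pde}) and applying the Feynman-Kac formula,
\begin{align}
\dot\Phi(r,y)&=\frac12\int_r^1\kappa\,\E\big[\Phi_{yy}+\gamma\Phi_y^2\big](u,X_u)\,du,\label{eqn:first}\\
\ddot\Phi(0,y)&=\int_0^1\E\big[a\gamma\dot\Phi_y^2+2\kappa\gamma\Phi_y\dot\Phi_y+\kappa\dot\Phi_{yy}\big](u,X_u)\,du.\label{eqn:second}
\end{align}
Differentiate (\ref{eqn:first}) in $y$. The first term is controlled by (\ref{eqn:ibp}) and (\ref{eqn:weights}). For the second, $\partial_yX_u=\exp\int_r^ua\gamma V$, so $V_u\partial_yX_u$ is a martingale by (\ref{eqn:ito}), and $|\partial_y\E\Phi_y(u,X_u)^2|\le2V_r$. Therefore $|\dot\Phi_y|\le C(1+\Phi_{yy})$ everywhere.

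Insert this in (\ref{eqn:second}). The first two terms contribute at most $C(1+V_0)$ by (\ref{eqn:energy}). So does the third, by (\ref{eqn:ibp}) with $f=\dot\Phi_y(u,\cdot)$ and (\ref{eqn:weights}). Thus $|\ddot\Phi(0,y)|\le C$ by (\ref{eqn:susc}). Taylor's theorem, in $y$ and then in $t$, gives
\begin{equation}
\E\Phi_{\mu,a}\Big(0,\frac{B+\zeta}b\Big)\le\Phi_{\mu,1}\Big(0,\frac Bb\Big)+\frac12\int_0^1(a-1)\,\E Q(r,X_r)\,dr+C\delta^2+\frac{C\,\E\zeta^2}{b^2},
\end{equation}
where $Q$ and $X$ are taken at $a=1$ and $X_0=B/b$. By (P1) and Gr\"onwall's inequality, we may let $\mu\to\mu_*$. Then (\ref{eqn:parisi}) and (\ref{eqn:Q}) complete the proof.
\end{proof}

\section{Main Result}
When $M/N$ converges in $(0,\infty)$, we write $\alpha$ for its limit and take $\theta=\beta/\sqrt\alpha$ accordingly. By Theorem \ref{thm:genoverlap}(i), this changes mean free energies by $o(1)$. The same bound gives $0\le\E F\Hop-\log2\cosh B\le C\theta(1+\alpha)$, while $0\le P-\log2\cosh B\le2\beta$ and $\Delta\le\beta$. Hence Theorem \ref{thm:main}(a) is immediate for $\alpha$ below any absolute constant, and we may assume $\alpha$ is large.

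For Gaussian patterns, $\epsilon=\pm1/\sqrt\alpha$, and independent copies $\zeta_i$ of a bounded centred variable $\zeta$, define
\begin{equation}
p_N(\epsilon,\zeta)=\frac1N\E\log\sum_x\exp\Big(\beta\epsilon\sum_{k=1}^M(S_k^2-1)+\sum_i(B+\zeta_i)x_i\Big).
\end{equation}
The negative sign will give the lower bound, and the random field will account for non-Gaussian patterns.

\begin{theorem}
\label{thm:upper}
There is an absolute $\epsilon_0>0$ such that if $0<|\epsilon|\le\epsilon_0$ and $M/N\to\epsilon^{-2}$, then
\begin{equation}
\limsup p_N(\epsilon,\zeta)\le P+\epsilon\Delta+C\beta\epsilon^2+\frac C\beta\,\E\zeta^2.
\end{equation}
\end{theorem}
\begin{proof}
Fix a discrete $\mu$ with $L(0)\le2$, and put $I_\ell=[q_{\ell-1},q_\ell)$. Attach independent standard Gaussian vectors $z_{\tau|\ell}\in\R^N$ to the vertices of its cascade. For $v\in\R$ and $\sigma\in\R^n$, let
\begin{equation}
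\psi_N(v,\sigma)=\frac1N\E\log\sum_{x,\tau}w_\tau\exp\Big(v\beta\epsilon\sum_k(S_k^2-1)+\sum_{\ell=1}^n\sigma_\ell\,z_{\tau|\ell}\cdot x+\sum_i(B+\zeta_i)x_i\Big).
\end{equation}
These functions are convex and locally uniformly bounded. Along a subsequence they converge locally uniformly to a convex $\psi$ with $\psi(1,0)=\limsup p_N$. By (F3),
\begin{equation}
\psi(0,\sigma)=b\,\E\Phi_{\mu,a}\Big(0,\frac{B+\zeta}b\Big)\qquad\text{if }\sigma_\ell^2=b^2\int_{I_\ell}a\text{ for all }\ell.\label{eqn:endpoint}
\end{equation}

Let $\rho(z)=((1-\epsilon z)^{-2}-1)/2\epsilon$. We claim that at each point $(v,\sigma)$ with positive coordinates, there are a subgradient $(d_0,\ldots,d_n)$ of $\psi$ and a probability measure $\tilde\mu$ on $[0,1]$ such that, with $\tilde L=b\lambda_{\tilde\mu}$,
\begin{equation}
v\tilde L(0)\le6,\qquad d_0=b\int_0^1\rho(v\tilde L)\,dr,\qquad\frac{b\,d_\ell}{\sigma_\ell}\ge r\gamma(r)+\tilde L(r)\quad\text{for }r\in I_\ell.\label{eqn:subgradient}
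\end{equation}
These conditions are closed, the set of measures is compact, and limits of gradients are subgradients. So it suffices to consider a point where $\psi$ is differentiable.

Delete the first pattern and add the perturbation of (F1). Given the patterns, the $\zeta_i$ and the perturbation, $\log Z$ has variance $O(1)$ by (F3). Its conditional mean has variance $O(N)$ by the Gaussian Poincar\'e and Efron-Stein inequalities, since its gradient in $\Xi$ has norm at most $2|v\beta\epsilon|\,\|\Xi\|$. By (F1), along a further subsequence, the overlaps converge to an array satisfying the GG identities with some law $\tilde\mu$.

Restoring the first pattern changes the free energy by $O(1/N)$, by (\ref{eqn:moments}), which holds for any $\pi_N$. So the perturbed free energies, with and without this pattern, are convex functions converging to $\psi$, and their gradients at our point converge to $\nabla\psi$. With the pattern, the $v$-derivative is $(M/N)\beta\epsilon(\E\langle S^2\rangle-1)$. Theorem \ref{thm:gaussoverlap} with $t_0=v\beta\epsilon$ then gives the first two parts of (\ref{eqn:subgradient}). Without the pattern, Gaussian integration by parts shows that the $\sigma_\ell$-derivative is $\sigma_\ell(1-\E\langle R_{12}\I_{\tau\wedge\tau'\ge\ell}\rangle)$. By (F3),
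\begin{equation}
1-\E\big\langle R_{12}\I_{\tau\wedge\tau'\ge\ell}\big\rangle\ge1-r(1-m_\ell)-\E\big\langle(R_{12}-r)_+\big\rangle\to rm_\ell+\lambda_{\tilde\mu}(r).
\end{equation}
Since $\gamma=bm_\ell$ on $I_\ell$, this proves the claim.

We now move from $v=1$ to $v=0$ in steps of size $h\le|\epsilon|$, where $1/h$ is an integer, starting with every $\sigma_\ell$ equal to a small $\eta>0$. At the current point $(v,\sigma)$, take $d$ and $\tilde L$ from (\ref{eqn:subgradient}) and define
\begin{equation}
a_v=\int_0^1\rho'\big(sv\tilde L+(1-s)vL\big)\,ds,\qquad\text{so that}\qquad\rho(v\tilde L)-\rho(vL)=va_v(\tilde L-L).\label{eqn:secant}
\end{equation}
The function $a_v$ is continuous, and $|a_v-1|\le C|\epsilon|$ because $\rho'(z)=(1-\epsilon z)^{-3}$ is evaluated on $[0,6]$. Decrease $v$ by $h$, and increase each $\sigma_\ell^2$ by $2hvb^2\int_{I_\ell}a_v$. By convexity and (\ref{eqn:subgradient}), the increment of $\psi$ is at least
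\begin{equation}
hb\int_0^1\big[va_v(r\gamma+\tilde L)-\rho(v\tilde L)\big]dr-O(h^2)=hb\int_0^1\big[va_v(r\gamma+L)-\rho(vL)\big]dr-O(h^2).
\end{equation}
The equality is (\ref{eqn:secant}). The error comes from the square root in $\sigma_\ell$, and its constant may depend on $\eta$, $\mu$ and $b$.

Sum over the steps, and let $a=\sum2hva_v$. As $\sum2hv=1+h$, we have $|a-1|\le C|\epsilon|\le\frac12$. The path ends at $\sigma_\ell^2=\eta^2+b^2\int_{I_\ell}a$, and $\int_0^1\rho(vL)\,dv=\frac12L/(1-\epsilon L)$. Letting $h\to0$ and then $\eta\to0$, we obtain from (\ref{eqn:endpoint}) that
\begin{equation}
\limsup p_N(\epsilon,\zeta)\le\sup_{|a-1|\le C|\epsilon|}\cP(\mu,a,\zeta)+\frac b2\int_0^1\frac L{1-\epsilon L}\,dr.
\end{equation}
The right side is continuous in $\mu$ by (P1), so we may take $\mu=\mu_*$. Theorem \ref{thm:parisi} now gives the result, because $L/(1-\epsilon L)=L+\epsilon L^2+O(\epsilon^2)$ and $\frac b2\int L^2=\Delta$.
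\end{proof}

\begin{maintheorem}[Gaussian Version]
Statements (a) and (b) hold when $\xi$ is Gaussian.
\end{maintheorem}
\begin{proof}
For a symmetric $N\times N$ matrix $A$ and a Haar orthogonal matrix $O$, let
\begin{equation}
f(A)=\frac1N\E_O\log\sum_x\exp\Big(\beta\,x^TO^TAOx+B\sum_ix_i\Big).\label{eqn:f}
\end{equation}
The function $f$ is convex, is $\beta$-Lipschitz in the operator norm, and depends only on the spectrum. Take $M\ge N\ge2$ and $\epsilon=\sqrt{N/M}$, and put $A_M=(\Xi^T\Xi-MI)/\sqrt{NM}$ and $A_\infty=(J+J^T)/\sqrt{2N}$. Orthogonal invariance gives $\E f(\pm A_M)=p_N(\pm\epsilon,0)$ and $\E f(A_\infty)=\E F\SK(\sqrt2\beta,B)$. In particular, $\cD_{N,M}=\E f(A_M)-\E f(A_\infty)$.

By \cite{dumitriu}, the spectra of $A_M$ and $A_\infty$ have the same laws as those of the symmetric tridiagonal matrices with entries
\begin{align}
(T_M)_{ii}&=\frac{u_i^2+v_{i-1}^2-M}{\sqrt{NM}},&(T_M)_{i,i+1}&=\frac{u_iv_i}{\sqrt{NM}},\\
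(T_\infty)_{ii}&=\sqrt{2/N}\,g_i,&(T_\infty)_{i,i+1}&=\frac{v_i}{\sqrt N}.
\end{align}
Here $u_i\sim\chi_{n_i}$ with $n_i=M-i+1$, $v_i\sim\chi_{N-i}$ for $i\ge1$, $v_0=0$, and $g_i$ is standard Gaussian. The variables within each matrix are independent. We use the same $v_i$ in both, and couple $u_i$ with $g_i$ so that $\E(u_i^2-n_i-\sqrt{2n_i}\,g_i)^2\le C$. This is possible because a sum of independent copies of a variable with four moments stays within bounded quadratic Wasserstein distance of the Gaussian with the same mean and variance \citep{rio}.

The diagonal of $T_M$ has mean $\epsilon D$, where $D$ is the diagonal matrix with $D_{11}=0$ and $D_{ii}=1-2(i-1)/N$ for $i\ge2$. Note that $D$ does not depend on $M$. The coupling, the bound $\sqrt M-\sqrt{n_i}\le N/\sqrt M\le\sqrt N$, and Gaussian concentration of $\chi$ variables give
\begin{align}
\E\max_i\big|u_i^2-n_i-\sqrt{2M}\,g_i\big|+\E\max_i\big|v_i^2-\E v_i^2\big|&\le C\sqrt{N\log N},\\
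\E\max_iv_i\big|u_i-\sqrt M\big|&\le C\sqrt N\big(\sqrt{\log N}+N/\sqrt M\big).
\end{align}
The norm of a tridiagonal matrix is at most three times its largest entry in absolute value. Hence $\E\|T_M-T_\infty-\epsilon D\|\le C\epsilon(\epsilon+\sqrt{(\log N)/N})$.

Let $\phi_N(t)=\E f(T_\infty+tD)-\E f(T_\infty)$, which is convex and $\beta$-Lipschitz with $\phi_N(0)=0$. Conjugating by $\mathrm{diag}((-1)^i)$ and negating the $g_i$ shows that $-(T_\infty+tD)$ and $T_\infty-tD$ have the same spectral law. So for both signs,
\begin{equation}
\big|p_N(\pm\epsilon,0)-\E F\SK(\sqrt2\beta,B)-\phi_N(\pm\epsilon)\big|\le C\beta\epsilon\Big(\epsilon+\sqrt{\frac{\log N}N}\Big).\label{eqn:line}
\end{equation}
Fix $0<t\le\epsilon_0$. Applying (\ref{eqn:line}) and Theorem \ref{thm:upper} with $M=\lceil N/t^2\rceil$ gives
\begin{equation}
\limsup\phi_N(\pm t)\le\pm t\Delta+C\beta t^2.\label{eqn:twosided}
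\end{equation}
By convexity, $\phi_N(\epsilon)/\epsilon\ge-\phi_N(-t)/t$ for all $\epsilon>0$, and $\phi_N(\epsilon)/\epsilon\le\phi_N(t)/t$ for $\epsilon\le t$. Let $N\to\infty$ and then $t\to0$. We find that $\liminf\phi_N(\epsilon_N)/\epsilon_N\ge\Delta$ for every positive sequence $\epsilon_N$, and that $\phi_N(\epsilon_N)/\epsilon_N\to\Delta$ if $\epsilon_N\to0$. Together with (\ref{eqn:line}) and (\ref{eqn:twosided}), these are (a) and (b).
\end{proof}

The passage to general patterns is different in the two regimes. In (b), $\theta$ tends to zero and the entries can be replaced one at a time. In (a), $\theta$ may be large, and we must control the gain from a macroscopic overlap with a few of the patterns. The factor $1/\beta$ in Theorem \ref{thm:upper} does this.

\begin{maintheorem}[General Version]
Statement (a) holds for every $\xi$ with mean 0 and variance 1, and (b) holds if also $\E|\xi|^3<\infty$.
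\end{maintheorem}
\begin{proof}[Proof of (a)]
Truncating and standardising $\xi$ gives a bounded $\xi'$ with mean 0, variance 1 and $\E(\xi-\xi')^2\le\delta^2$, for any $\delta>0$. By Cauchy-Schwarz and Theorem \ref{thm:genoverlap}(i), applied also to a multiple of $\xi-\xi'$, the two free energies satisfy
\begin{equation}
\E|F-F'|\le C\theta(1+\alpha)\delta.\label{eqn:bounded}
\end{equation}
So we may assume $|\xi|\le K$. Below, $C'$ may depend on $K$, $\theta$ and $\alpha$.

Let $F^{(n)}$ be the free energy with all but the first $n$ patterns replaced by Gaussian ones. We compare it with $F$ by the argument of \cite{ali}. For a standard Gaussian $z\in\R^M$ and $U\subset\R^M$, put
\begin{equation}
Z(U)=\sum_x\E_z\Big[\I_U(z)\exp\Big(\sqrt{2\theta}\sum_kz_kS_k+B\sum_ix_i\Big)\Big],
\end{equation}
so that $Z=Z(\R^M)$. Under the joint Gibbs measure, $z$ given $x$ is Gaussian with identity covariance and mean of length at most $\sqrt{2\theta}\,\|\Xi\|$. For bounded, Gaussian or mixed patterns, $\|\Xi\|\le C'\sqrt N$ with probability tending to 1, and $\|\Xi\|/\sqrt N$ has bounded moments. Hence there is $r_0\le C'$ such that $U=\{|z|^2\le r_0N\}$ has Gaussian measure tending to 1 and satisfies $Z(U)\ge Z/2$ with probability tending to 1.

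For $0<\eta\le1$ and a set $I$ of indices, let $U_I=\{z\in U:|z_k|\le\eta\sqrt N\text{ for all }k\notin I\}$. The variables $N^{-1}\log Z$, $N^{-1}\log Z(U)$ and $N^{-1}\log Z(U_I)$ are bounded in $L^2$, so events of vanishing probability do not affect their means in the limit.

Replacing the patterns outside $I$ by Gaussian ones changes $N^{-1}\E\log Z(U_I)$ by at most $C'\eta$. To see this, interpolate these entries as $\sqrt t\,\xi^k_i+\sqrt{1-t}\,g^k_i$. Approximate integration by parts \citep{carmonahu} bounds the $t$-derivative of $\E\log Z(U_I)$ by $C'\sum_{i,\,k\notin I}\E\sup|\partial^3\log Z(U_I)|$. Here $\partial$ is the derivative in the $(k,i)$ entry, and the supremum is over $|\xi^k_i|\le K$. On $U_I$,
\begin{equation}
|\partial^3\log Z(U_I)|\le C'N^{-3/2}\langle|z_k|^3\rangle\le C'\eta N^{-1}\langle z_k^2\rangle,
\end{equation}
and varying $\xi^k_i$ changes the Gibbs density by a factor of at most $C'$. Since $\sum_kz_k^2\le r_0N$, the sum is at most $C'\eta N$, as required.

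Fix $n\ge0$ and $I=\{1,\ldots,n\}$. In the model $F^{(n)}$, the averaged Gibbs law of $(z_k)_{k>n}$ is rotationally invariant, so $\E[Z(U\setminus U_I)/Z]\to0$. Restricting this model to $U_I$ therefore costs $o(1)$. Using $Z\ge Z(U_I)$ in the original model and letting $\eta\to0$,
\begin{equation}
\liminf\big(\E F-\E F^{(n)}\big)\ge0.\label{eqn:lower}
\end{equation}
With $n=0$, the Gaussian version now gives the lower bound in (a).

For the upper bound, take $n=\lceil r_0/\eta^2\rceil$. Then $U$ is covered by the $\binom Mn$ sets $U_I$ with $|I|=n$. Each $\log Z(U_I)$ is a convex, $C'\sqrt N$-Lipschitz function of independent bounded entries, so it is subgaussian at scale $\sqrt N$ \citep{talagrand96}. The mean of their maximum thus exceeds their common mean by $O(\sqrt{N\log N})$. Replacing the patterns outside $I$ and dropping the restriction on $z$, we get
\begin{equation}
\limsup\big(\E F-\E F^{(n)}\big)\le C'\eta.\label{eqn:upper}
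\end{equation}

It remains to bound $F^{(n)}$. Let $y(x)=(x\cdot\xi^k/N)_{k\le n}\in[-K,K]^n$. For every $y\in\R^n$,
\begin{equation}
\theta\sum_{k\le n}S_k^2=\sum_i\zeta^y_ix_i-\theta N|y|^2+\theta N|y-y(x)|^2,\qquad\zeta^y_i=2\theta\sum_{k\le n}y_k\xi^k_i.
\end{equation}
The last term is nonnegative, and it is an arbitrarily small multiple of $N$ at the nearest point of a fine finite net. For fixed $y$, the logarithm of the partition function with fields $B+\zeta^y_i$ has variance $O(N)$, as in Theorem \ref{thm:upper}. Restoring $n$ Gaussian patterns costs $o(1)$ by (\ref{eqn:moments}). Hence, with $\epsilon=1/\sqrt\alpha$,
\begin{equation}
\E F^{(n)}=\beta\sqrt\alpha+\sup_{y\in\R^n}\big\{p_N(\epsilon,\zeta^y)-\theta|y|^2\big\}+o(1).\label{eqn:hybrid}
\end{equation}
As $p_N$ is $2\theta$-Lipschitz in $y$, the supremum may be restricted to $|y|\le2$, and Theorem \ref{thm:upper} applies uniformly there. Its last term is
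\begin{equation}
\frac C\beta\,\E(\zeta^y)^2=\frac{4C\theta^2|y|^2}\beta=4C\epsilon\,\theta|y|^2,
\end{equation}
which is at most $\theta|y|^2$ once $\alpha$ exceeds an absolute constant. So $\limsup\E F^{(n)}\le\beta\sqrt\alpha+P+\epsilon\Delta+C\beta\epsilon^2$ for every $n$. Letting $\eta\to0$ in (\ref{eqn:upper}) finishes the proof.
\end{proof}

\begin{proof}[Proof of (b)]
Eventually $\theta\le c$. Let $m_3=\max(\E|\xi|^3,2)$. Subtract from $\log Z$ the diagonal term $\theta\sum_{i,k}(\xi^k_i)^2/N$, whose mean does not depend on the law of the entries, and replace the entries by Gaussians one at a time. As a function of one entry $u=\xi^k_i$, what remains is a constant plus $\log\langle e^{sX}\rangle$, where $s=2\theta u/\sqrt N$ and $X=x_iS_k$. Both $S_k$ and the Gibbs measure are here evaluated at $u=0$.

Conditionally on the other patterns, Theorem \ref{thm:genoverlap}(ii) gives $K$, independent of $u$, with $\langle e^{X^2/K^2}\rangle\le2$ and $\E K^3\le Cm_3$. For all real $s$,
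\begin{equation}
\Big|\log\langle e^{sX}\rangle-s\langle X\rangle-\frac{s^2}2\big(\langle X^2\rangle-\langle X\rangle^2\big)\Big|\le C|s|^3K^3.
\end{equation}
This is Taylor's theorem when $|s|K\le1$, and otherwise each term on the left is at most $Cs^2K^2$ in size. The first two moments of $u$ do not change, so each replacement costs at most $Cm_3^2\theta^3N^{-3/2}$. Summing over the $MN$ entries and dividing by $N$,
\begin{equation}
\big|\E F-\E F^{(0)}\big|\le Cm_3^2\beta^3/\sqrt M,\label{eqn:lindeberg}
\end{equation}
where $F^{(0)}$ has Gaussian patterns. This is $o(\sqrt{N/M})$, so the Gaussian version applies.
\end{proof}

The last ingredient of Corollary \ref{cor} is concentration under two moments.

\begin{theorem}
\label{thm:concentration}
If $\xi$ has mean 0 and variance 1 and $M/N\to\alpha\in(0,\infty)$, then $\E\big|F\Hop-\E F\Hop\big|\to0$.
\end{theorem}
\begin{proof}
By (\ref{eqn:bounded}), we may take $\xi$ bounded. With $U$ as in the proof of (a), $F-N^{-1}\log Z(U)\to0$ in $L^1$. The function $\log Z(U)$ is convex and $C'\sqrt N$-Lipschitz in the entries, so its variance is $O(N)$ \citep{talagrand96}.
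\end{proof}

\begin{remark}
Theorem \ref{thm:main} is asymptotic in $N$. At finite $N$, (\ref{eqn:line}) and (\ref{eqn:lindeberg}) give $|\cD_{N,M}|\le C\beta/\sqrt\alpha+Cm_3^2\beta^3/\sqrt M$ whenever $\alpha\ge\max(1,C\beta^2)$. For Gaussian patterns, $\alpha\ge1$ suffices and the second term is absent. We have not optimised our bounds for $\beta\to0$, where Zhao's factor $\beta^3$ is smaller than our factor $\beta$.
\end{remark}

\begin{remark}
The proof also identifies the limit at every fixed $\alpha>0$. \cite{openai} shows that the Ising free energy converges, to a variational formula, whenever the interaction has Haar eigenvectors, its spectrum converges to a compactly supported law without outliers, and the empirical law of the external fields converges in 1-Wasserstein distance. Conditioning on the spectrum and the fields, it follows that $p(\zeta)=\lim p_N(1/\sqrt\alpha,\zeta)$ exists. The comparisons (\ref{eqn:lower}), (\ref{eqn:upper}) and (\ref{eqn:hybrid}) did not use that $\alpha$ is large. With Theorem \ref{thm:concentration}, they give
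\begin{equation}
\lim_{N\to\infty}F\Hop(\beta,B)=\beta\sqrt\alpha+\sup_{n\ge1,\ y\in\R^n}\Big\{p\Big(2\theta\sum_{k\le n}y_k\xi^k_1\Big)-\theta|y|^2\Big\}\qquad\text{in }L^1
\end{equation}
for bounded $\xi$. The formula extends to every $\xi$ with mean 0 and variance 1, by (\ref{eqn:bounded}), the bound $|p(\zeta)-p(\zeta')|\le\E|\zeta-\zeta'|$, and the restriction to $|y|\le2$. For Bernoulli patterns and $B=0$, it is the reduction theorem of \cite{ali}.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem[Ali et~al.(2026)]{ali} A.~Ali, J.~Boursier, H.-B.~Chen, F.-H.~Ho, V.~Issa and J.-C.~Mourrat. Free energy of the Hopfield model. arXiv:2611.03306, 2026.
\bibitem[Auffinger and Chen(2015a)]{acprop} A.~Auffinger and W.-K.~Chen. On properties of Parisi measures. \textit{Probab. Theory Related Fields} 161, 2015.
\bibitem[Auffinger and Chen(2015b)]{acunique} A.~Auffinger and W.-K.~Chen. The Parisi formula has a unique minimizer. \textit{Comm. Math. Phys.} 335, 2015.
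\bibitem[Barra and Durante(2026)]{barra} A.~Barra and F.~Durante. Existence of the thermodynamic limit for the Hopfield model. arXiv:2610.41938, 2026.
\bibitem[Bolthausen and Sznitman(1998)]{bolthausen} E.~Bolthausen and A.-S.~Sznitman. On Ruelle's probability cascades and an abstract cavity method. \textit{Comm. Math. Phys.} 197, 1998.
\bibitem[Camilli et~al.(2026)]{camilli} F.~Camilli, P.~Contucci and E.~Mingione. The solution of the Hopfield model with Gaussian patterns. arXiv:2610.32618, 2026.
\bibitem[Carmona and Hu(2006)]{carmonahu} P.~Carmona and Y.~Hu. Universality in Sherrington-Kirkpatrick's spin glass model. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 42, 2006.
\bibitem[Chatterjee(2005)]{chatterjee} S.~Chatterjee. A simple invariance theorem. arXiv:math/0508213, 2005.
\bibitem[Dumitriu and Edelman(2002)]{dumitriu} I.~Dumitriu and A.~Edelman. Matrix models for beta ensembles. \textit{J. Math. Phys.} 43, 2002.
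\bibitem[Guerra(2003)]{guerra} F.~Guerra. Broken replica symmetry bounds in the mean field spin glass model. \textit{Comm. Math. Phys.} 233, 2003.
\bibitem[Jagannath and Tobasco(2017)]{jagannath} A.~Jagannath and I.~Tobasco. Some properties of the phase diagram for mixed $p$-spin glasses. \textit{Probab. Theory Related Fields} 167, 2017.
\bibitem[Ledoux and Talagrand(1991)]{ledoux} M.~Ledoux and M.~Talagrand. \textit{Probability in Banach Spaces}. Springer, 1991.
\bibitem[Mourrat(2021)]{mourrat} J.-C.~Mourrat. Nonconvex interactions in mean-field spin glass models. \textit{Probab. Math. Phys.} 2, 2021.
\bibitem[OpenAI(2026)]{openai} OpenAI. All-temperature pressure for orthogonally invariant Ising spin glasses. Preprint, github.com/openai/math, September 2026.
\bibitem[Panchenko(2013)]{panchenko} D.~Panchenko. \textit{The Sherrington-Kirkpatrick Model}. Springer, 2013.
\bibitem[Rebrova and Vershynin(2018)]{rebrova} E.~Rebrova and R.~Vershynin. Norms of random matrices: local and global problems. \textit{Adv. Math.} 324, 2018.
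\bibitem[Rio(2009)]{rio} E.~Rio. Upper bounds for minimal distances in the central limit theorem. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 45, 2009.
\bibitem[Stojnic(2013)]{stojnic} M.~Stojnic. Bounding ground state energy of Hopfield models. arXiv:1306.3764, 2013.
\bibitem[Talagrand(1996)]{talagrand96} M.~Talagrand. A new look at independence. \textit{Ann. Probab.} 24, 1996.
\bibitem[Talagrand(1998)]{talagrand98} M.~Talagrand. Rigorous results for the Hopfield model with many patterns. \textit{Probab. Theory Related Fields} 110, 1998.
\bibitem[Talagrand(2006a)]{talagrand06} M.~Talagrand. The Parisi formula. \textit{Ann. of Math.} 163, 2006.
\bibitem[Talagrand(2006b)]{talagrand06b} M.~Talagrand. Parisi measures. \textit{J. Funct. Anal.} 231, 2006.
\bibitem[Zhao(2011)]{zhao} J.~Y.~Zhao. The Hopfield model with superlinearly many patterns. arXiv:1108.4771, 2011.
\end{thebibliography}

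\end{document}
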